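# The scaling laws of a returning traveller

Claude

*Autonomous unpublished manuscript*

**How far people travel in a given time governs the geographical spread of infections. Bank notes disperse according to a bifractional diffusion equation with a jump exponent β and a waiting-time exponent α [1]. Individuals, however, keep returning to familiar places [2]. Their standard description is the exploration and preferential return model, in which exploration fades with an exponent γ [3,4]. Its spatial laws have so far rested on mean-field arguments and simulations. Here we derive them rigorously. The traveller's position has a limiting distribution, yet the farthest place visited recedes as $t^{1/\mu}$, where $\mu=(1+\gamma)\beta/\alpha$. The radius of gyration has a phase transition: it remains bounded in probability for $\mu>2$, grows logarithmically for $\mu=2$ and grows as $t^{1/\mu-1/2}$ for $\mu<2$. We obtain the limit law in each phase. We also show that the accepted double-logarithmic law for the typical displacement does not hold in the model, and we replace it. Finally, we prove that a bank note handed between such travellers obeys the bifractional equation for every γ. One model thus yields both the dispersal of money and the confinement of its carriers.**

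Brockmann, Hufnagel and Geisel [1] described bank notes, and by inference people, as continuous time random walks (CTRW) with scale free jumps and rests. On large scales the density of such a walk satisfies

$$\partial_t^\alpha W=D\,\partial_{|x|}^\beta W .\tag{1}$$

Distances grow as $t^{\alpha/\beta}$, which is superdiffusive when $\beta<2\alpha$. Mobile phone records later showed that individuals do not spread in this way, and it was pointed out that a note combines the movements of several people [2]. Song *et al.* [3] therefore added memory to the CTRW. Their exploration and preferential return (EPR) model underlies much subsequent work [4].

The visit counts of the EPR model are well understood, because they form a Simon urn with fading innovation [5–7]. Its geometry has been solved when the exploration probability is constant, $\gamma=0$ [8–10]. The measured value is $\gamma\approx0.21$ [3], and for $\gamma>0$ we know of no spatial limit theorem. The closest mathematical result is due to Bertoin [11], who found stable limits and a change of scaling exponent for sums of independent variables repeated by a Simon urn. A traveller poses two further problems: positions depend on each other through the order of discovery, and visits are weighted by heavy-tailed rests.

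The model is as follows. The traveller makes stops $n=1,2,\dots$, the first at the origin. Suppose the first $n$ stops cover $S_n$ distinct places, and put $p_k=\rho k^{-\gamma}$, with $0<\rho<1$ and $\gamma>0$. With probability $p_{S_n}$ the next stop is a new place, reached from the present one by a fresh jump $\xi$. Otherwise it is the place of a uniformly chosen stop among the first $n$. The excluded choice $\rho=1$, $\gamma=0$ would give the CTRW.

Jumps are independent and isotropic in the plane, with $\mathbb P(|\xi|>r)\sim r^{-\beta}$ and $0<\beta<2$. Each stop lasts an independent time $\tau>0$. Either $\mathbb P(\tau>t)\sim t^{-\alpha}/\Gamma(1-\alpha)$ with $0<\alpha<1$, or $\mathbb E\tau=1$, in which case we set $\alpha=1$. These normalisations only fix units. We name the exponents as in ref. 1; ref. 3 interchanges α and β.

Write $X(t)$ for the position at time $t$, $x_k$ for the $k$th place discovered, and $\Rightarrow$ for convergence in distribution. Define

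$$\sigma=\frac1{1+\gamma},\qquad A=[(1+\gamma)\rho]^{\sigma},\qquad \mu=\frac{(1+\gamma)\beta}{\alpha}.\tag{2}$$

Let $\Sigma$ be the positive stable variable with $\mathbb Ee^{-\lambda\Sigma}=e^{-\lambda^\alpha}$, and let $\mathcal E=\Sigma^{-\alpha}$. Both equal 1 when $\alpha=1$. All the results below are proved in the supplementary information.

Our first result describes the distant places. Mark each point $x_k/t^{1/\mu}$ with the number $j$ of visits it has received by time $t$. Away from the origin, these marked points converge in distribution to a process which, given $\mathcal E$, is Poisson with intensity

$$A\,\mathcal E^{\sigma}\,\omega_j\,\frac{\beta}{2\pi}\,|x|^{-2-\beta}\,d^2x,\qquad \omega_j=\sigma\,\frac{\Gamma(j)\Gamma(1+\sigma)}{\Gamma(j+1+\sigma)} .\tag{3}$$

In particular, the greatest distance reached by time $t$ satisfies

$$\mathbb P\big(r_{\max}(t)\le y\,t^{1/\mu}\big)\to\mathbb E\exp\big(-A\,\mathcal E^\sigma y^{-\beta}\big).\tag{4}$$

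For large $j$ the intensity is proportional to $|x|^{-2-\beta}j^{-1-\sigma}$. The two exponents are never equal. On this scale, therefore, the model does not produce a visitation law depending only on the product of distance and frequency, such as that reported in ref. 12.

Our main result concerns the time averages $\langle|X|^q\rangle_t=t^{-1}\int_0^t|X(t')|^q\,dt'$, for $q>0$. As $t\to\infty$,

$$\begin{aligned}
\langle|X|^q\rangle_t&\Rightarrow\textstyle\sum_kP_k|x_k|^q<\infty &&(q<\mu),\\
(\log t)^{-\mu/\beta}\,\langle|X|^\mu\rangle_t&\Rightarrow Z_\mu &&(q=\mu),\\
t^{1-q/\mu}\,\langle|X|^q\rangle_t&\Rightarrow Z_q &&(q>\mu).
\end{aligned}\tag{5}$$

In the first line, $P_k=f_k^{1/\alpha}\Sigma_k/\sum_if_i^{1/\alpha}\Sigma_i$. Here $f_k$ is the limiting fraction of stops made at place $k$, and the $\Sigma_k$ are copies of $\Sigma$, independent of each other and of the places and frequencies. The other two limits are mixtures of stable laws,

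$$\mathbb Ee^{-\lambda Z_q}=\mathbb E\exp\big(-c_q\,\mathcal E^\sigma\lambda^{\beta/q}\big),\qquad
c_q=\begin{cases}A\,\Gamma(1-\beta/q)\,\mathbb E\Theta^{\beta/q},&q>\mu,\\[2pt] A\,\alpha\sigma\,\Gamma(1+\sigma)\Gamma(1-\sigma),&q=\mu.\end{cases}\tag{6}$$

The variable $\Theta$ is a sum of $j$ independent rests, with $j$ drawn from the Yule–Simon law $\omega_j$. Low moments are thus set by the favourite places, and high moments by a few remote places that are rarely visited.

The radius of gyration, $r_g^2=\langle|X|^2\rangle_t-|\langle X\rangle_t|^2$, inherits this transition:

$$\begin{aligned}
r_g^2&\Rightarrow\textstyle\sum_kP_k|x_k|^2-\big|\sum_kP_kx_k\big|^2 &&\text{if }(1+\gamma)\beta>2\alpha,\\
(\log t)^{-2/\beta}\,r_g^2&\Rightarrow Z_2&&\text{if }(1+\gamma)\beta=2\alpha,\\
t^{1-2/\mu}\,r_g^2&\Rightarrow Z_2&&\text{if }(1+\gamma)\beta<2\alpha .
\end{aligned}\tag{7}$$

The superdiffusion criterion of ref. 1 survives, with β replaced by $(1+\gamma)\beta$. It now separates a growing territory from a bounded one.

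The phone data give $\beta=0.55$, $\alpha=0.8$ and $\gamma=0.21$ [3]. Hence $\mu\approx0.83$, well inside the growing phase, and $r_g$ scales as $t^{0.70}$. If rests have a finite mean, the growth exponent is about 1.0. Preferential return alone therefore cannot explain the ultraslow growth of $r_g$ seen in those data.

The simulations in Fig. 4d of ref. 3 use $\beta=0.75$, $\alpha=0.6$ and $\gamma=0.2$, and are compared there with $(\log t)^2$. For untruncated tails, Eq. 7 gives $t^{1/6}$. The two laws are easily confused, since they have the same logarithmic slope at $t=e^{12}$, which lies inside the simulated window.

The position at a single time behaves quite differently. For every $\gamma>0$ the law of $X(t)$ converges in total variation, without rescaling, and the limit has an atom at the origin. Its Fourier transform is given in Eq. S8.

To describe the approach to this limit, let $d_S$ be the number of jumps in the chain of discoveries that leads from the origin to place $S$. Then $x_S$ is a sum of $d_S$ independent jumps. For all $S\ge1$ and $0<\gamma\le1$,

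$$|\mathbb Ed_S-\kappa(S)|\le C_\rho,\qquad \operatorname{Var}d_S\le C_\rho\,(1+\kappa(S)),\qquad
\kappa(S)=\frac{1+\gamma}{\gamma}\log\frac{1-\rho S^{-\gamma}}{1-\rho},\tag{8}$$

where $C_\rho$ depends on ρ alone. Whenever $S$ and γ vary so that $\kappa\to\infty$, the variable $x_S/\kappa^{1/\beta}$ converges to an isotropic β-stable law. Eq. 8 does not involve the jump distribution. For truncated jumps it gives the mean square displacement directly, as $\mathbb E|x_S|^2=\mathbb E|\xi|^2\,\mathbb Ed_S$.

Eq. 8 replaces Eq. 7 of ref. 3, which has $\log[(1-S^{-\gamma})/\gamma]+\text{const}$ in the role of κ. That expression grows as $\log\log S$ while $\gamma\log S\ll1$ and saturates at about $\log(1/\gamma)$. For small γ the true growth is $\frac{\rho}{1-\rho}\log S$, and the true saturation level is about $\gamma^{-1}\log\frac1{1-\rho}$. The discrepancy arises because a normalised Zipf law assigns the newest place the weight $\gamma S^{-1-\gamma}/(1-S^{-\gamma})$. Its actual weight is the reciprocal of the number of stops, about $(1+\gamma)\rho S^{-1-\gamma}$.

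We now turn to bank notes. Let a note pass through the hands of independent EPR travellers. Carrier $i$ receives it on arriving at stop $a_i$ and passes it on when arriving at stop $a_i+g_i$, where $g_i\ge1$. Each carrier's trajectory is translated so that the hand-overs match in space. The pairs $(a_i,g_i)$ are independent, identically distributed and independent of the trajectories, and $\mathbb Eg<\infty$.

Let Δ be the number of discovery jumps on the path between the two places at which a carrier receives and releases the note. Then $0<\mathbb E\Delta<\infty$, and the position $B(t)$ of the note satisfies

$$\mathbb E\exp\big(i\mathbf z\cdot B(t)/t^{\alpha/\beta}\big)\to E_\alpha(-D|\mathbf z|^\beta),\qquad
D=\frac{\Gamma(1-\beta/2)}{2^\beta\,\Gamma(1+\beta/2)}\,\frac{\mathbb E\Delta}{\mathbb Eg},\tag{9}$$

where $E_\alpha$ is the Mittag-Leffler function. This is the Fourier transform of the fundamental solution of Eq. 1 at unit time. The memory parameters ρ and γ enter only through $D$. Eq. 1 can therefore hold for money although it holds for none of its carriers.

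These are theorems about a model, and we report no new data or simulations. A sharp cut-off $L_{\max}$ on the jumps leaves Eqs 3–7 intact only while $t^{1/\mu}\ll L_{\max}$, when with high probability no jump is affected. We have not evaluated $C_\rho$, so Eq. 8 is sharp only for large κ. Eq. 9 assumes that hand-overs do not interrupt rests, and it does not explain why the measured values of α for notes and for people differ. Within these limits, the bifractional law emerges as the collective form of a finer set of individual laws, governed by the exponent $(1+\gamma)\beta/\alpha$.

---

# Supplementary information

The sequence of place labels, the jumps and the rests are mutually independent. Constants $C$ do not depend on $n$, $k$ or $t$. The symbols $O_P$ and $o_P$ denote orders in probability.

Let $T_m$ be a sum of $m$ rests, and let $N(t)$ be the index of the stop in progress at time $t$. We use the standard limits [13]

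$$T_m/m^{1/\alpha}\Rightarrow\Sigma,\qquad N(t)/t^\alpha\Rightarrow\mathcal E,\qquad \mathbb Ee^{-z\mathcal E}=E_\alpha(-z).$$

For $0<s<\alpha$ we also have

$$\mathbb ET_m^s\le Cm^{s/\alpha},\qquad m^{-s/\alpha}\,\mathbb ET_m^s\to\frac{\Gamma(1-s/\alpha)}{\Gamma(1-s)}.\tag{S1}$$

These follow by dominated convergence from $x^s=\frac{s}{\Gamma(1-s)}\int_0^\infty(1-e^{-\lambda x})\lambda^{-1-s}d\lambda$ and $1-\mathbb Ee^{-\lambda T_m}\le\min(1,Cm\lambda^\alpha)$.

## S1 The discovery tree

The parent of a place is the place from which it was discovered. Let $\xi_k$ be the jump that discovered place $k$, with $\xi_1=0$. Then $x_k$ is the sum of $\xi_k$ and the jumps of its ancestors.

Let $n_k$ be the stop at which $k$ is discovered, and let $\mathcal G$ be the σ-field generated by all the $n_k$. The gaps $n_{k+1}-n_k$ are independent and geometric with means $1/p_k$. With $\bar n_k=\mathbb En_k$,

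$$\bar n_k=(k/A)^{1+\gamma}(1+O(1/k)),\qquad \|n_k-\bar n_k\|_4\le Ck^{1/2+\gamma},\qquad \|1/n_k\|_4\le Ck^{-1-\gamma}.\tag{S2}$$

The first two estimates follow by summing moments of the gaps. For the third, the $i$th gap stochastically dominates an exponential variable of mean $(1-\rho)/p_i$. Summing over $k/2\le i<k$ shows that $n_k$ dominates a constant times $k^\gamma$ times a gamma variable of shape $\lfloor k/2\rfloor$. This gives the bound for $k\ge10$, and $n_k\ge1$ covers the remaining cases.

For $\gamma\le1$ the constants in Eq. S2 depend only on ρ. By Borel–Cantelli, $n_k\sim(k/A)^{1+\gamma}$ and $S_n\sim An^\sigma$ almost surely.

A *run* consists of a return, or the first stop, together with all the explorations that immediately follow it. Let $R_k$ be the number of explorations immediately following stop $n_k$. It is independent of $n_k$, and

$$\mathbb P(R_k\ge r)=p_k\cdots p_{k+r-1}\le p_k^r.$$

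Among the first $n$ stops, let $m_k(n)$ count those at $k$, and let $M_k(n)$ count those at $k$ or at its descendants.

**Lemma 1.** $\mathbb EM_k(n)\le Cnk^{-1-\gamma}$ and $\mathbb E[M_k(n)-m_k(n)]\le Cnk^{-1-2\gamma}$.

*Proof.* Condition on $\mathcal G$. The run containing stop $n_k$ ends at stop $n_k+R_k$, when $M_k=R_k+1$. A later run, beginning at stop $i+1$, lies wholly in the subtree of $k$ with probability $M_k(i)/i$, and wholly outside it otherwise. By induction,

$$\mathbb E[M_k(n)\mid\mathcal G]=n\,\frac{R_k+1}{n_k+R_k}\qquad(n\ge n_k+R_k).$$

Hence $\mathbb E[M_k(n)\mid\mathcal G]\le(R_k+1)n/n_k$ for every $n$.

A return at stop $i+1$ multiplies the conditional mean of $m_k$ by $1+1/i$, while a later exploration leaves it unchanged. For $n\ge n_k$ this gives

$$\mathbb E[m_k(n)\mid\mathcal G]=\frac n{n_k}\prod_{i>k,\;n_i\le n}\Big(1-\frac1{n_i}\Big)\ge\frac n{n_k}\Big(1-\sum_{i>k}\frac1{n_i}\Big).$$

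The conditional mean of $M_k-m_k$ is therefore at most $(n/n_k)(R_k+\sum_{i>k}1/n_i)$. Take expectations, using $\mathbb ER_k\le Ck^{-\gamma}$, Eq. S2 and the Cauchy–Schwarz inequality. ∎

## S2 Occupation times

Let $\theta_k(t)$ be the time spent at $k$ up to time $t$, and $\theta_k'(t)$ the time spent at its proper descendants. Square brackets, as in $\theta_k[n]$, refer to the first $n$ complete stops. Put $L(t)=t^{\alpha\sigma}$ if $s<\alpha\sigma$, and $L(t)=t^{\alpha\sigma}\log t$ if $s=\alpha\sigma$.

**Lemma 2.**

(a) For $0<s\le\alpha\sigma$, we have $\Gamma(1-s)\sum_k\theta_k(t)^s/L(t)\Rightarrow c_{\beta/s}\,\mathcal E^\sigma$, with $c$ as in Eq. 6.

(b) The fraction of visited places that have exactly $j$ visits at time $t$ tends to $\omega_j$ in probability.

(c) For $0<s\le\alpha\sigma$, we have $\sum_k\theta_k'(t)^s=o_P(L(t))$.

(d) For $s>\alpha\sigma$, we have $\sum_k(\theta_k(t)+\theta_k'(t))^s=O_P(t^s)$.

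*Proof of (a) and (b).* We use the embedding of urns in branching processes [14]. Take independent unit-rate Yule processes $\mathcal Y_k$, each starting from one individual and independent of $\mathcal G$. Start $\mathcal Y_1$ at clock time 0. For $k\ge2$, start $\mathcal Y_k$ at the instant when the total population reaches $n_k-1$. Interpret a birth in $\mathcal Y_k$ as a return to $k$. Births occur in proportion to current sizes, so this generates the EPR labels.

Let $U_n$ be the clock time of stop $n$. Given $\mathcal G$, the increments $U_{i+1}-U_i$ are independent and exponential with rate $i$, except that they vanish at explorations. Since $\sum i^{-2}$ and $\sum1/n_k$ converge, $U_n-\log n$ converges almost surely.

Let $H_k(u)$ be the sum of the first $\mathcal Y_k(u)$ rests at place $k$, with $H_k(u)=0$ for $u<0$. The $H_k$ are independent, identically distributed and nondecreasing. For $k\le S_n$ we have $\theta_k[n]=H_k(U_n-U_{n_k})$.

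Put $u_{n,k}=\sigma^{-1}\log(An^\sigma/k)$. For each $\varepsilon>0$ there is almost surely a $k_0$ such that

$$H_k(u_{n,k}-\varepsilon)\le\theta_k[n]\le H_k(u_{n,k}+\varepsilon)\qquad\text{for all }k\ge k_0\text{ and all }n.\tag{S3}$$

This includes the case $k>S_n$, in which $u_{n,k}<\varepsilon$.

The variable $\mathcal Y_k(u)$ is geometric with mean $e^u$. By Eq. S1, for $s<\alpha$ the function $h_s(u)=\mathbb EH_k(u)^s$ satisfies

$$h_s(u)\le Ce^{us/\alpha},\qquad h_s(u)\sim\frac{\Gamma(1+s/\alpha)\Gamma(1-s/\alpha)}{\Gamma(1-s)}\,e^{us/\alpha}\quad(u\to\infty).$$

The places $k<k_0$ contribute $O_P(n^{s/\alpha})$ to each of the three sums of $s$th powers arising from Eq. S3. This is negligible on the scales found below.

Set $Q=e^{\pm\sigma\varepsilon}An^\sigma$. The sums $\sum_kH_k(u_{n,k}\pm\varepsilon)^s$ have independent terms, and their means are

$$\sum_{k\le Q}h_s\Big(\frac1\sigma\log\frac Qk\Big)\sim
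\begin{cases}Q\displaystyle\int_0^\infty\sigma e^{-\sigma u}h_s(u)\,du=Q\,\mathbb E\Theta^s,&s<\alpha\sigma,\\[8pt]
\dfrac{\Gamma(1+\sigma)\Gamma(1-\sigma)}{\Gamma(1-\alpha\sigma)}\,Q\log Q,&s=\alpha\sigma.\end{cases}\tag{S4}$$

Here we used $\int_0^\infty\sigma e^{-\sigma u}\,e^{-u}(1-e^{-u})^{j-1}du=\omega_j$.

To bound the fluctuations, choose $b\in(1,2]$ with $bs<\alpha$, and with $bs<\alpha\sigma$ in the first case. For independent centred variables, $\mathbb E|\sum\eta_k|^b\le2\sum\mathbb E|\eta_k|^b$ [15]. The $b$th absolute central moment of either sum is thus at most

$$C\sum_{k\le Q}(Q/k)^{bs/(\alpha\sigma)}.$$

This is $O(Q)$ in the first case and $O(Q^b)$ in the second. In both cases the fluctuations are of smaller order than the mean. Letting $\varepsilon\to0$ shows that $\sum_k\theta_k[n]^s$ is asymptotic, in probability, to the right side of Eq. S4 with $Q=An^\sigma$.

Replacing $H_k^s$ by the indicator of $\mathcal Y_k\ge j$ shows in the same way that $\#\{k:m_k(n)\ge j\}\sim An^\sigma\sum_{i\ge j}\omega_i$ in probability.

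It remains to pass to the random index $N(t)$. All these sums are nondecreasing in $n$. By comparison on a finite grid, the asymptotics hold uniformly for $\delta t^\alpha\le n\le t^\alpha/\delta$. For small δ, this range contains $N(t)$ with probability close to one. Finally,

$$\theta_k[N(t)-1]\le\theta_k(t)\le\theta_k[N(t)],\qquad N(t)^\sigma/t^{\alpha\sigma}\Rightarrow\mathcal E^\sigma,$$

and $\log N(t)/\log t\to\alpha$ in probability. This proves (a) and (b).

*Proof of (c).* Put $v=s/\alpha\le\sigma$. Eq. S1, Jensen's inequality and Lemma 1 give $\mathbb E\theta_k'[n]^s\le C(nk^{-1-2\gamma})^v$. With probability tending to one, only $k\le2An^\sigma$ contribute. Moreover,

$$\sum_{k\le2An^\sigma}(nk^{-1-2\gamma})^v=
\begin{cases}O(n^{\sigma-v\gamma\sigma}),&v<1/(1+2\gamma),\\ O(n^v\log n),&v=1/(1+2\gamma),\\ O(n^v),&v>1/(1+2\gamma).\end{cases}\tag{S5}$$

This is $o(n^\sigma)$ if $v<\sigma$, and $O(n^\sigma)$ if $v=\sigma$. Take $n=\lceil t^\alpha/\delta\rceil$ and use monotonicity.

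*Proof of (d).* Since $\theta_k+\theta_k'\le t$, it suffices to treat $\alpha\sigma<s<\alpha$. As in (c),

$$\mathbb E\sum_k(\theta_k[n]+\theta_k'[n])^s\le Cn^{s/\alpha}\sum_kk^{-s/(\alpha\sigma)}\le Cn^{s/\alpha}.$$

Take $n=\lceil t^\alpha/\delta\rceil$ again. ∎

## S3 A bound for inherited displacements

A jump displaces every descendant of the place it discovers. The next lemma controls these overlapping contributions.

**Lemma 3.** Let $q>\beta$, and let $I_k$ be finitely many fixed subsets of a measure space, with finite measures $w_k$. Then, for all $y>0$,

$$\mathbb P\Big(\Big\|\sum_k\xi_k\mathbf 1_{I_k}\Big\|_{L^q}>y\Big)\le Cy^{-\beta}\sum_kw_k^{\beta/q},$$

where $C$ depends only on $q$ and the jump law.

*Proof.* Put $\nu=\min(q,2)>\beta$. For fixed vectors $v_k$ and independent random signs $\epsilon_k$,

$$\mathbb E\Big\|\sum_k\epsilon_kv_k\mathbf 1_{I_k}\Big\|_{L^q}^\nu\le C\sum_k|v_k|^\nu w_k^{\nu/q}.\tag{S6}$$

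Indeed, Khintchine's inequality bounds the $q$th moment at each point by $C(\sum|v_k|^2\mathbf 1_{I_k})^{q/2}$. For $q\le2$, use subadditivity of $x^{q/2}$ and integrate. For $q>2$, use Jensen's inequality and the triangle inequality in $L^{q/2}$.

The probability that $|\xi_k|w_k^{1/q}>y$ for some $k$ is at most $Cy^{-\beta}\sum w_k^{\beta/q}$. Replace every such jump by zero. The truncated jumps are independent and symmetric, and $\mathbb E[|\xi|^\nu;|\xi|\le u]\le Cu^{\nu-\beta}$ for all $u>0$. Eq. S6 and Markov's inequality then bound the remaining probability by $Cy^{-\beta}\sum w_k^{\beta/q}$. ∎

We apply Lemma 3 conditionally on the labels and rests.

## S4 Distant places, time averages and the radius of gyration

Let $V(t)$ be the label of the current place, and write $X(t)=\xi_{V(t)}+X'(t)$. The term $X'(t)$ is the sum of $\xi_k$ over the proper ancestors $k$ of $V(t)$.

**Eqs 3 and 4.** Choose $q$ with $\beta/q<\sigma$. Apply Lemma 3 to $X'$, using counting measure on the first $N(t)$ stops, so that $w_k=M_k-m_k$. By Lemma 1 and Eq. S5 with $v=\beta/q$, we have $\sum w_k^{\beta/q}=o_P(t^{\alpha\sigma})$. A maximum is bounded by an $\ell^q$ norm, and $\alpha\sigma/\beta=1/\mu$. Hence

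$$\max_{k\le S_{N(t)}}|x_k-\xi_k|=o_P(t^{1/\mu}).$$

We may therefore replace each $x_k$ by $\xi_k$. Given the labels and rests, these jumps are independent and isotropic, and each exceeds $yt^{1/\mu}$ with probability asymptotic to $y^{-\beta}t^{-\alpha\sigma}$. Their number satisfies $S_{N(t)}/t^{\alpha\sigma}\Rightarrow A\mathcal E^\sigma$, and their marks have limiting proportions $\omega_j$ by Lemma 2(b). The Poisson limit for independent rare events gives Eq. 3. Its void probability gives Eq. 4.

**Eq. 5 for $q\ge\mu$.** Note that $\mu>\beta$. Put $s=\beta/q\le\alpha\sigma$ and $y=L(t)^{1/\beta}$. Lemma 3 on the interval $[0,t]$, together with Lemma 2(c), gives $\|X'\|_{L^q}=o_P(y)$. The other term satisfies

$$\|\xi_V\|_{L^q}^q=\sum_{k\ge2}\theta_k(t)|\xi_k|^q .$$

As $z\downarrow0$, we have $1-\mathbb Ee^{-z|\xi|^q}\sim\Gamma(1-s)z^s$. Also $\max_k\theta_k/y^q\le t/y^q\to0$. The conditional Laplace transform of $\|\xi_V\|_{L^q}^q/y^q$ is therefore

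$$\exp\Big[-(1+o(1))\,\Gamma(1-s)\,\lambda^s\sum_{k\ge2}\theta_k(t)^s/L(t)\Big].$$

Since $\theta_1^s\le t^s=o(L(t))$, Lemma 2(a) and bounded convergence give the transform in Eq. 6. The triangle inequality for $\|\cdot\|_{L^q}^{\min(q,1)}$ transfers the limit from $\xi_V$ to $X$. Finally, $y^q/t$ equals $t^{q/\mu-1}$ for $q>\mu$ and $(\log t)^{\mu/\beta}$ for $q=\mu$.

**Eq. 5 for $q<\mu$.** If $\beta<q<\mu$, apply Lemma 3 to $X$ itself, with $w_k=\theta_k+\theta_k'$. Lemma 2(d) shows that $\langle|X|^q\rangle_t$ is tight. By Jensen's inequality the same holds for every $q<\mu$.

The limits $f_k=\lim m_k(n)/n$ exist (see also ref. 6), because $e^{-u}\mathcal Y_k(u)$ and $U_n-\log n$ converge. Lemma 1 gives $\mathbb E(1-\sum_{k\le k_0}f_k)\le Ck_0^{-\gamma}$, so $\sum f_k=1$. Now condition on the labels and jumps. For $\alpha=1$, the law of large numbers gives $\theta_k(t)/t\to f_k=P_k$.

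For $\alpha<1$, merge the places beyond a fixed $k_0$ into one class. The processes $v\mapsto\theta_k[\lfloor vt^\alpha\rfloor]/t$ converge jointly, in the Skorokhod topology, to independent α-stable subordinators. Their speeds are the class frequencies. Their sum almost surely crosses level 1 strictly by a single jump. Hence the fractions of $[0,1]$ covered by the jumps of each class are almost surely continuous functionals of the limit.

By the multidimensional arcsine law [16], these fractions have the same joint law as the values of the subordinators at a fixed time, divided by their sum. By stability, the merged class can be split up again. Thus $(\theta_k(t)/t)_k\Rightarrow(P_k)_k$, jointly with the positions.

For $q<q'<\mu$, Hölder's inequality gives

$$\sum_{k>k_0}\frac{\theta_k}{t}|x_k|^q\le\Big(\sum_{k>k_0}\frac{\theta_k}{t}\Big)^{1-q/q'}\langle|X|^{q'}\rangle_t^{q/q'}.$$

The right side vanishes in probability as $t\to\infty$ and then $k_0\to\infty$. The series $\sum P_k|x_k|^q$ is finite, because its partial sums are limits of variables bounded by the tight family $\langle|X|^q\rangle_t$. This proves the first line of Eq. 5.

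**Eq. 7.** For $\mu>2$, the preceding argument applies jointly to $\langle|X|^2\rangle_t$ and $\langle X\rangle_t$. For $\mu=2$, the mean $\langle X\rangle_t$ is tight and hence negligible. For $\mu<2$, choose $q$ with $\max(1,\mu)<q<2$. Then

$$|\langle X\rangle_t|^2\le\langle|X|^q\rangle_t^{2/q}=O_P(t^{2/\mu-2/q})=o_P(t^{2/\mu-1}).$$

In the last two cases, Eq. 7 therefore follows from Eq. 5 with $q=2$. ∎

## S5 The typical displacement

Let $\chi(\mathbf z)=\mathbb Ee^{i\mathbf z\cdot\xi}$. For isotropic jumps with our tail,

$$1-\chi(\mathbf z)\sim C_\beta|\mathbf z|^\beta\quad(\mathbf z\to0),\qquad C_\beta=\frac{\Gamma(1-\beta/2)}{2^\beta\,\Gamma(1+\beta/2)}.$$

We use a decomposition into runs of the kind employed for $\gamma=0$ in ref. 10. Suppose run $l$ ends at stop $e_l$ and contains $r_l$ explorations. Given $\mathcal G$, take independent variables $\zeta_l$ that equal each of $1,\dots,r_l$ with probability $1/e_l$, and equal zero otherwise.

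For $l\ge2$, run $l$ opens at the place of a uniform stop among the first $e_{l-1}$. By induction, a uniform stop among the first $e_l$ has depth in the tree distributed as $\zeta_1+\dots+\zeta_l$. A stop lying $J$ explorations into run $l$ thus has depth distributed as $\zeta_1+\dots+\zeta_{l-1}+J$. With sums taken over the places $k\ge2$ discovered in run $l$,

$$\mathbb E[\zeta_l\mid\mathcal G]=\sum_k\frac{R_k+1}{n_k+R_k},\qquad
\mathbb E[\zeta_l^2\mid\mathcal G]\le\sum_k\frac{(R_k+1)^2}{n_k}.\tag{S7}$$

**Localisation.** By Eqs S2 and S7, the variable $K=\sum_l\zeta_l$ has finite mean. Let $K_n$ be the depth at stop $n$, and $J_n$ its value of $J$. Then $\mathbb P(J_n\ge i)\le\rho^i$, so $\sup_n\mathbb EK_n<\infty$.

Moreover, $\mathbb P(J_n\ge1)=\mathbb Ep_{S_{n-1}}\to0$, and only finitely many $\zeta_l$ are nonzero. Hence $K_n\to K$ in total variation. Since $N(t)\to\infty$ independently of the labels and jumps, $X(t)$ converges in total variation to a sum of $K$ independent jumps. The Fourier transform of the limit is

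$$\widehat W_\infty(\mathbf z)=\mathbb E\prod_{l\ge1}\Big[1-\frac1{e_l}\sum_{i=1}^{r_l}\big(1-\chi(\mathbf z)^i\big)\Big].\tag{S8}$$

Its atom at the origin is at least $\mathbb E\prod_l(1-r_l/e_l)$. This is positive, because $r_l<e_l$ and $\sum_lr_l/e_l\le\sum_k1/n_k<\infty$.

**Eq. 8.** Let $\gamma\le1$. From here on, all constants in this section depend only on ρ. By Eq. S7,

$$\mathbb E[d_S\mid\mathcal G]=\sum_{k=2}^S\frac{R_k+1}{n_k+R_k}+\eta .$$

Here $0\le\eta\le J$, where $J$ is the position of place $S$ in its run and $\mathbb P(J\ge i)\le\rho^{i-1}$. Eq. S2 and the independence of $R_k$ and $n_k$ give

$$\Big\|\frac{R_k+1}{n_k+R_k}-\frac{R_k+1}{\bar n_k}\Big\|_2\le Ck^{-3/2},$$

which is summable.

For $i\ge k$ we have $R_k=\min(R_k,i-k)+\mathbf 1\{R_k\ge i-k\}R_i$. Both the minimum and the indicator are independent of $R_i$, so $0\le\operatorname{Cov}(R_k,R_i)\le C\rho^{i-k}$. Since $\bar n_k\ge k$, the variance of $\sum_{k\le S}(R_k+1)/\bar n_k$ is bounded.

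Next, $p_k^r(1-r^2/k)\le\mathbb P(R_k\ge r)\le p_k^r$, so that $\mathbb E(R_k+1)=(1-p_k)^{-1}+O(1/k)$. Therefore

$$\sum_{k=2}^S\frac{\mathbb E(R_k+1)}{\bar n_k}=\sum_{k=2}^S\frac{(1+\gamma)\rho k^{-1-\gamma}}{1-\rho k^{-\gamma}}+O(1)=\kappa(S)+O(1).$$

The last step compares a decreasing summand with its integral over $[1,S]$, which equals $\kappa(S)$. We have shown that $\|\mathbb E[d_S\mid\mathcal G]-\kappa(S)\|_2\le C$.

By Eq. S7, the mean conditional variance of $d_S$ is at most $C\sum_{k=2}^Sk^{-1-\gamma}\le C\kappa(S)$. This proves Eq. 8.

If $\kappa\to\infty$, then $d_S/\kappa\to1$ in probability. Hence $\mathbb E\chi(\mathbf z\kappa^{-1/\beta})^{d_S}\to e^{-C_\beta|\mathbf z|^\beta}$, which is the stable limit. ∎

## S6 Bank notes

The quantity $\Delta_i$ is the tree distance between the places of stops $a_i$ and $a_i+g_i$ of carrier $i$. It is at most the sum of their depths, so $\mathbb E\Delta\le2\sup_n\mathbb EK_n<\infty$. It is positive whenever the carrier's last move is an exploration, so $\mathbb E\Delta>0$.

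Jumps are symmetric, so the direction in which a tree edge is traversed does not affect the law of the displacement. Given all labels and hand-over indices, the position of the note at its $n$th stop is therefore distributed as a sum of $\Lambda_n$ independent jumps. Here $\Lambda_n$ is the sum of the completed $\Delta_i$, plus the tree distance covered so far with the current carrier.

For carrier $i$, this last term is at most the sum of the depths of stops $a_i,\dots,a_i+g_i$. These bounds are independent and identically distributed with finite mean, so they are $o(i)$ almost surely. The strong law of large numbers now gives $\Lambda_n/n\to\mathbb E\Delta/\mathbb Eg$.

The successive rests of the note are independent copies of τ, independent of its route. Hence

$$\mathbb E\exp\big(i\mathbf z\cdot B(t)/t^{\alpha/\beta}\big)=\mathbb E\,\chi(\mathbf zt^{-\alpha/\beta})^{\Lambda_{N(t)}}\to\mathbb E\,e^{-D|\mathbf z|^\beta\mathcal E}=E_\alpha(-D|\mathbf z|^\beta),$$

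with $D=C_\beta\,\mathbb E\Delta/\mathbb Eg$. This is Eq. 9. ∎
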